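\documentclass[a4paper,10pt]{amsart}
\usepackage[top=0.9in,bottom=0.9in,left=1.2in,right=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\RHom}{R\mathcal{H}om}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hol}{Hol}
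\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title[Orientability on Calabi-Yau $4k$-folds]{Orientability on Calabi-Yau $4k$-folds: an exact criterion and counterexamples with full holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the obstruction to orienting spaces of unitary connections on a spin manifold of dimension $8k$, and moduli spaces of sheaves on a Calabi-Yau $4k$-fold. It is the parity of the Euler form on odd topological $K$-theory. For every $k\geq2$ we then construct a projective manifold with holonomy $SU(4k)$ which carries a non-orientable projective moduli space of stable sheaves.
\end{abstract}
\maketitle

\section{Introduction}
An invariant defined by counting points of a moduli space with signs needs an orientation of that space. For instantons on 4-manifolds, orientations were provided by Donaldson \cite{don}. For sheaves on Calabi-Yau 4-folds, they are an input to the virtual cycles of Borisov and Joyce \cite{bj} and of Oh and Thomas \cite{ot}.

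Cao and Leung \cite{cl} studied this problem in all dimensions. Let $X$ be a closed connected spin manifold of dimension $8k$, and $E\to X$ a Hermitian vector bundle. The Dirac operators coupled to the adjoint bundle of $E$ have a real determinant line bundle
\[ \cL_{\R}\longrightarrow\widetilde{\mathcal B}_X \]
over the space of framed unitary connections modulo gauge. If $X$ is a Calabi-Yau $4k$-fold, by which we mean a connected projective manifold with trivial canonical bundle, there is a parallel structure on a moduli space $\cM_X$ of simple sheaves. Serre duality puts a quadratic form $Q_{Serre}$ on the determinant line bundle $\cL_{\cM_X}$, and $\cM_X$ is called \emph{orientable} if the double cover $\{Q_{Serre}=1\}$ is trivial. Cao and Leung proved that $\cL_\R$ is trivial, and that $\cM_X$ is orientable when $\Hol(X)=SU(4k)$, under the hypothesis
\begin{equation}\label{hyp} H_{odd}(X,\Z)=0. \end{equation}
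Their theorems on Calabi-Yau manifolds of the remaining dimensions need no topological hypothesis.

Joyce, Tanaka and Upmeier \cite[\S2.4]{jtu} reformulated the problem in topological $K$-theory. Cao, Gross and Joyce \cite{cgj} compared algebraic and gauge-theoretic orientations for all $k$. They also claimed that \eqref{hyp} is unnecessary for $k=1$, and withdrew this claim in an erratum. Joyce and Upmeier \cite{ju} showed that it fails for the spin manifold $SU(3)$, and proved orientability for $k=1$ under the sufficient condition
\begin{equation}\label{star}
\int_X\bar\alpha\cup\Sq^2\bar\alpha=0\quad\text{for all }\alpha\in H^3(X,\Z).
\end{equation}
Karpov \cite{kar} extended their theorem to non-compact Calabi-Yau 4-folds, and found a non-compact one with a non-orientable moduli stack. These arguments rest on bordism computations particular to real dimension 8.

In this paper we replace \eqref{hyp} by a necessary and sufficient condition, for every $k$. The lattice $\Lambda_X=K^1(X)/\mathrm{torsion}$ carries an integral symmetric bilinear form $\chi$, the Euler form \eqref{euler}. A loop $\gamma$ of bundles or sheaves on $X$ has a class $\beta_\gamma\in\Lambda_X$.

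\begin{theorem}[Theorem \ref{spin}]
Let $X$ be a closed connected spin manifold of dimension $8k$, and $E$ a Hermitian vector bundle. Then
\[ \langle w_1(\cL_\R),\gamma\rangle\equiv\chi(\beta_\gamma,\beta_\gamma)\pmod 2 \]
for every loop $\gamma$ in $\widetilde{\mathcal B}_X$. So $\cL_\R$ is trivial if the lattice $\Lambda_X$ is even. The converse holds whenever $E$ has rank at least $4k$.
\end{theorem}

In particular, torsion classes never obstruct. We deduce that \eqref{star} is not necessary when $k=1$. For $k\geq2$ we deduce that orientability is not a homotopy invariant of $X$, so no condition on cohomology operations can characterize it.

\begin{theorem}[Theorem \ref{cy}, Corollary \ref{cases}]
Let $X$ be a Calabi-Yau $4k$-fold. A moduli space $\cM_X$ of simple sheaves is orientable if and only if $\chi(\beta_\gamma,\beta_\gamma)$ is even for all loops $\gamma$ of sheaves in $\cM_X$. This holds in each of the following cases:\\
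(1) the odd Betti numbers of $X$ vanish;\\
(2) $X$ is an ample divisor in a projective manifold with torsion-free cohomology;\\
(3) $b_1(X)=0$, and the sheaves are locally free of rank at most $2$;\\
(4) the sheaves have support of dimension $<2k$, or are ideal sheaves of subschemes of dimension $<2k$.
\end{theorem}

One might hope that the criterion is automatic in the setting of \cite{cl}, where the holonomy is the whole of $SU(4k)$. It is not.

\begin{theorem}[Theorem \ref{example}]\label{intro3}
For every $k\geq2$ there is a simply connected Calabi-Yau $4k$-fold $X$ with $\Hol(X)=SU(4k)$, and a projective moduli space of stable rank one sheaves on $X$ which is not orientable.
\end{theorem}

The construction uses four auxiliary dimensions to remove a holomorphic 1-form. It therefore does not decide the case of holonomy $SU(4)$.

\medskip
\noindent\textbf{Content of the paper}: Section 2 proves the criterion, first for spin manifolds and then for Calabi-Yau manifolds, and draws its consequences. The method is to let the two arguments of $\Ext^*(F,F)$ vary independently. This idea is due to Maulik, Nekrasov and Okounkov \cite{no}, and was used in \cite{no,cl} to find square roots in odd complex dimension. Section 3 proves Theorem \ref{intro3}. The appendix collects the facts we need on Riemann-Roch, toroidal embeddings and fundamental groups.

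\section{Orientability for spin manifolds and Calabi-Yau $4k$-folds}

\subsection{The Euler form}
Let $X$ be a closed connected spin manifold of dimension $8k$. We regard $K^1(X)$ as the kernel of $K(X\times S^1)\to K(X)$. For $\beta\in K^1(X)$ write
\[ \ch(\beta)=\sum_{i\geq1}b_{2i-1}\times\theta,\qquad b_{2i-1}\in H^{2i-1}(X,\Q), \]
where $\theta$ generates $H^1(S^1,\Z)$. With $p_1,p_2:X\times S^1\times S^1\to X\times S^1$ the projections, define
\begin{equation}\label{euler}
\chi(\beta,\beta')=\int_{X\times S^1\times S^1}\hat A(X)\ch(p_1^*\bar\beta\otimes p_2^*\beta')
=\sum_{i,j}(-1)^{i+1}\int_X\hat A(X)\,b_{2i-1}\,b'_{2j-1}.
\end{equation}
This is an integer by the index theorem. Only terms with $i+j$ odd contribute, so $\chi$ is symmetric. Hence $\beta\mapsto\chi(\beta,\beta)$ \emph{is additive modulo} $2$.

Given a family $\mathcal E$ of bundles or complexes on $X$ and a loop $\gamma$ in its base, we put $\beta_\gamma=[\gamma^*\mathcal E]-[\mathcal E_{\gamma(0)}]\in K^1(X)$.

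Let $\sigma(s,t)=(t,s)$ be the swap on $S^1\times S^1$, where $S^1=\R/\Z$, and let $\Delta$ be the diagonal. The next lemma is a form of the classical parity rule for real line bundles on real curves.

\begin{lemma}\label{torus}
Let $L$ be a complex line bundle on $S^1\times S^1$ with a continuous non-degenerate bilinear pairing $B_p:L_p\otimes L_{\sigma p}\to\C$ such that $B_p(u,v)=B_{\sigma p}(v,u)$. Then the double cover $\{u:B(u,u)=1\}$ of $\Delta$ has monodromy $(-1)^{\deg L}$.
\end{lemma}
\begin{proof}
The torus is the union of the annuli $A=\{(s,s+r):0\le r\le\frac12\}$ and $\sigma A$. They meet along $\Delta$ and $\Delta'=\{(s,s+\frac12)\}$. Choose a nowhere zero section $e$ over $A$, and define $e'$ over $\sigma A$ by $B_p(e(p),e'(\sigma p))=1$. The transition function on $\Delta\sqcup\Delta'$ is
\[ \phi(p)=B_p(e(p),e(\sigma p))=\phi(\sigma p). \]
Modulo 2, $\deg L$ is the sum of the winding numbers of $\phi$ on the two circles. As $\sigma$ is a half turn on $\Delta'$, the winding number there is even. Over $\Delta$ the double cover consists of the vectors $\pm e/\sqrt\phi$.
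\end{proof}

\subsection{Spin manifolds}
\begin{theorem}\label{spin}
For every loop $\gamma$ in $\widetilde{\mathcal B}_X$ we have $\langle w_1(\cL_\R),\gamma\rangle\equiv\chi(\beta_\gamma,\beta_\gamma)$ modulo $2$. If $E$ has rank $r\geq4k$, then $\cL_\R$ is trivial if and only if $\Lambda_X$ is even.
\end{theorem}
\begin{proof}
The loop is a family $E_s$, $s\in S^1$, of bundles with connection. Let $L\to S^1\times S^1$ be the determinant line bundle of the Dirac operators coupled to $\Hom(E_s,E_t)$. By the family index theorem \cite{as}, $\deg L=\pm\chi(\beta_\gamma,\beta_\gamma)$.

In dimension $8k$ the half-spinor bundles are real. The antilinear map $\psi\otimes\varphi\mapsto-\bar\psi\otimes\varphi^*$ intertwines the operators at $(s,t)$ and $(t,s)$. It induces an antilinear involution $J$ of $L$ covering $\sigma$, whose fixed locus over $\Delta$ is $\gamma^*\cL_\R$. Choose a Hermitian metric with $h(Ju,Jv)=h(v,u)$. Lemma \ref{torus} applied to $B(u,v)=h(u,Jv)$ gives the formula.

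Now let $r\geq4k$ and $\beta\in K^1(X)$. The map $BU(r)\to BU$ is $(2r+1)$-connected. So $[E]+\beta$ is the class of a rank $r$ bundle on $X\times S^1$, and this bundle restricts to $E$ on $X$. A connection on it and a framing along $\{x_0\}\times S^1$ give a loop with $\beta_\gamma=\beta$.
\end{proof}

\begin{corollary}\label{dim8}
If $\dim X=8$, then $\cL_\R$ is trivial for all $E$ if and only if $\int_X\bar\alpha\cup\Sq^2\bar\alpha=0$ for those $\alpha\in H^3(X,\Z)$ for which $\Sq^2\bar\alpha$ has an integral lift.
\end{corollary}
\begin{proof}
Classes pulled back by maps $X\to S^1$ are isotropic, so we need only test $\beta$ with $c_1(\beta)=0$. Write $c_2(\beta)=\alpha\times\theta$ and $c_3(\beta)=\alpha'\times\theta$. Then $b_3=-\alpha$ and $b_5=\alpha'/2$, so
\begin{equation}\label{eight} \chi(\beta,\beta)=\int_X\alpha\cup\alpha'. \end{equation}
Wu's formula gives $\bar\alpha'=\Sq^2\bar\alpha$. The classes $\alpha$ which occur are the permanent cycles of the Atiyah-Hirzebruch spectral sequence. Here $d_3\alpha$ is the integral Bockstein of $\Sq^2\bar\alpha$. The class $d_5\alpha$ vanishes, because the differentials have torsion image and $H^8(X,\Z)=\Z$.
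\end{proof}

\begin{example}
The spin 8-manifold $G_2/SO(4)$ has no odd rational cohomology, so $\cL_\R$ is trivial for all $E$. Its mod 2 cohomology is $\Z_2[u_2,u_3]/(u_2^3+u_3^2,\,u_2^2u_3)$, where the $u_i$ are Stiefel-Whitney classes of the $SO(4)$-bundle $G_2\to G_2/SO(4)$ \cite[\S17]{bh}. The class $u_3$ has an integral lift, and $u_3\Sq^2u_3=u_2u_3^2\neq0$. So \eqref{star} fails.
\end{example}

\begin{corollary}
For each $k\geq2$ there are homotopy equivalent closed spin manifolds $X,X'$ of dimension $8k$ such that $\cL_\R$ is trivial for every bundle on $X$, and non-trivial for every bundle of rank at least $4k$ on $X'$.
\end{corollary}
\begin{proof}
Take $X=SU(3)\times(S^8)^{k-1}$. The group $K^1(X)$ is generated by external products whose last factor is $1$ or the Bott class of $S^8$. These are isotropic, so $\Lambda_X$ is even.

There is an almost parallelizable closed 8-manifold $W$ with $\hat A$-genus $\pm1$ \cite{mk}. It gives a degree one normal map $SU(3)\times W^{k-1}\to X$. Both sides have signature zero, so this map is normally bordant to a homotopy equivalence $X'\to X$ \cite{bro}. Let $\beta\in K^1(SU(3))$ be the class of the inclusion $SU(3)\to U$. By \eqref{eight} it has square $\pm1$. The integral \eqref{euler} is a bordism invariant, so the pull-back of $\beta$ to $X'$ has square $\pm\hat A(W)^{k-1}=\pm1$.
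\end{proof}

\subsection{Calabi-Yau manifolds}
Let $X$ be a Calabi-Yau manifold of dimension $n=4k$. By a \emph{loop of sheaves in} $\cM_X$ we mean a loop in a reduced separated scheme $S$ of finite type which carries a flat family $\cF$ of sheaves belonging to $\cM_X$. Such a family has a finite resolution by vector bundles on $X\times S$, so $\beta_\gamma$ is defined.

\begin{theorem}\label{cy}
Along a loop of sheaves $\gamma$, the double cover $\{Q_{Serre}=1\}$ has monodromy $(-1)^{\chi(\beta_\gamma,\beta_\gamma)}$. The space $\cM_X$ is orientable if and only if $\chi(\beta_\gamma,\beta_\gamma)$ is even for all loops of sheaves in $\cM_X$. In particular it is orientable if $\Lambda_X$ is even.
\end{theorem}
\begin{proof}
Let $\cF_1,\cF_2$ be the two pull-backs of $\cF$ to $X\times S\times S$, and put
\[ L=\det R\pi_*\RHom(\cF_1,\cF_2),\qquad \pi:X\times S\times S\to S\times S. \]
As $n$ is even, Grothendieck-Serre duality gives an isomorphism $B:L\otimes\sigma^*L\to\cO$. On the diagonal, $(L,B)$ is $(\cL_{\cM_X},Q_{Serre})$ up to dualizing, which does not change the double cover.

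Pull back to the torus by $\gamma\times\gamma$. At $(s,t)$, the pairing $B$ is up to sign the alternating product of the determinants of the trace pairings
\[ \Ext^i(\cF_s,\cF_t)\otimes\Ext^{n-i}(\cF_t,\cF_s)\to\C. \]
The trace is graded symmetric, so $B_p(u,v)=\pm B_{\sigma p}(v,u)$. This sign is continuous in $p$. It is $+$ on $\Delta$, since a bilinear form on a line is symmetric, and so it is $+$ everywhere. Lemma \ref{rr} and $\Td(X)=\hat A(X)$ give $\deg L=\chi(\beta_\gamma,\beta_\gamma)$. Lemma \ref{torus} now proves the first statement.

It remains to see that a non-trivial double cover of $\cM_X$ is detected by a loop of sheaves. Cover $\cM_X$ by connected affine \'etale charts which carry universal sheaves and trivialize the cover. Some closed chain of charts, with consecutive charts joined at points representing isomorphic sheaves, then has non-trivial monodromy. Glue the reduced charts, and their families, at these points \cite{fer}. The result is a flat family over an affine scheme containing the required loop.
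\end{proof}

\begin{corollary}\label{cases}
The space $\cM_X$ is orientable in each of the following cases:\\
(1) the odd Betti numbers of $X$ vanish;\\
(2) $X$ is an ample divisor in a projective manifold $M$ with torsion-free cohomology;\\
(3) $b_1(X)=0$, and the sheaves are locally free of rank at most $2$;\\
(4) the sheaves have support of dimension $<2k$, or are ideal sheaves of subschemes of dimension $<2k$.
\end{corollary}
\begin{proof}
(1) Here $\Lambda_X=0$.

(2) By the Lefschetz theorem, $H^i(M,\Z)\cong H^i(X,\Z)$ for $i<n$. In particular $c_1(M)$ is the class $x$ of $X$. The Atiyah-Hirzebruch spectral sequence of $M$ degenerates. By induction on the skeletal filtration, every class in $K^1(X)$ is the sum of a class $\beta$ restricted from $M$ and a class trivial on the $n$-skeleton. The latter is isotropic for degree reasons. For the former put $\Theta=\sum(-1)^{i+1}b_{2i-1}b_{2j-1}\in H^*(M,\Q)$. The terms with $i+j$ even cancel, so $\Theta$ lies in degrees divisible by 4. Since $\dim_\R M\equiv2$ modulo 4,
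\[ \chi(\beta,\beta)=\int_M\Theta\,\hat A(M)\,(e^{x/2}-e^{-x/2})=2\int_M\Theta\,\Td(M). \]
The last integral is an index on $M\times S^1\times S^1$, so $\Lambda_X$ is even.

(3) For the bundle on $X\times S^1$, the class $c_1$ is rationally pulled back from $X$, and $c_2=c+\alpha\times\theta$. So every $b_{2i-1}$ is a multiple of $\alpha\in H^3(X,\Q)$, and $\alpha^2=0$.

(4) We may take $\gamma$ semi-algebraic. The supports, or the subschemes, then sweep out a compact semi-algebraic subset of $X$ of real dimension at most $n-1$. The class $\beta_\gamma$ vanishes on its complement. So $b_i=0$ for $i\le n$, and $\beta_\gamma$ is isotropic.
\end{proof}

For $k=1$, case (4) is close to Karpov's theorem on stable pairs \cite{kar}.

\section{Non-orientability for holonomy $SU(4k)$}

\begin{theorem}\label{example}
For every $k\geq2$ there is a simply connected Calabi-Yau $4k$-fold $X$ with $\Hol(X)=SU(4k)$, and a non-orientable projective moduli space of stable rank one sheaves on $X$.
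\end{theorem}

The odd class comes from a spin fourfold $(T\times C)/G$. Here $T$ is a quadric surface bundle, $C$ is an elliptic curve and $G=\Z_2\times\Z_2$. To remove the 1-form of $C$, we embed $C\times\PP^2$ in a Fano fivefold by the Cayley trick (compare \cite{kkll}). A triple cover then makes the canonical bundle trivial without changing parities. Its branch divisor is chosen so that the quotient by $G$ has a crepant resolution.

\subsection{The construction}
Consider the toric $\PP^3$-bundle over $\PP^1$ with base coordinates $s_0,s_1$ of class $f$, and fibre coordinates $u_0,u_1$ of class $\xi-f$ and $p_0,p_1$ of class $\xi$. The class $\xi$ is nef and big. For general $\lambda\in\C$ let $T$ be the hypersurface
\[ F(s,u)=p_0^2-p_1^2,\qquad F=(s_0^2+s_1^2)u_0^2+(s_0^2+\lambda s_1^2)u_1^2. \]
Up to rescaling the coordinates, it is a general member of the base point free system spanned by these six monomials. So $T$ is smooth and transverse to all toric strata, and $-K_T=2\xi$. It is a quadric surface bundle over $\PP^1$ with a section, hence rational.

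Let $G=\{1,v,v',t\}$ act on $T$, where $v$ negates $(u_0,p_0)$, $v'$ negates $(s_0,p_0)$, and $t$ negates $(s_0,u_0)$. The fixed loci are
\begin{equation}\label{fix}
T^v=\bigcup_{i=0,1}\{u_i=p_i=0\},\quad T^{v'}=\bigcup_{i=0,1}\{s_i=p_i=0\},\quad T^t=\bigcup_{i=0,1}\{s_i=u_i=0\}.
\end{equation}
Indeed, the other fixed points in the $\PP^3$-bundle are torus-fixed points, and these are not on $T$.

Let $C'\subset\PP^1\times\PP^1$ be the elliptic curve $F=0$. Negating $u_0$ is the covering involution $\iota$ of its first projection, and negating $s_0$ is that of the second. Their product is the translation by a point $\tau$ of order two, and
\[ \nu:=\cO_{C'}(1,-1)\cong\cO_{C'}([\tau]-[0]). \]
Write $C'=\C/\langle\omega_1,\omega_2\rangle$ with $\tau=\omega_2/2$. Put $C=\C/\langle2\omega_1,\omega_2\rangle$, and let $\phi:C\to C'$ be the natural isogeny. We let $G$ act on $C\times C'$ by the translations
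\begin{equation}\label{transl} v=(\omega_2/2,\,0),\qquad t=(\omega_1,\,\omega_2/2). \end{equation}
Then $G$ acts on $C$ as $C[2]$, and the first projection $C'\to\PP^1$ is equivariant.

Embed $C$ in $\PP^3$ as $\sum_{i=0}^3a_i^2=\sum_{i=0}^3\lambda_ia_i^2=0$, so that $C[2]$ acts by the even sign changes of $a_1,a_2,a_3$. For general $\mu_1,\mu_2,\mu_3$ define
\[ P=\Big\{\sum_{i=0}^3a_i^2+\sum_{j=1}^3w_j^2=\sum_{i=0}^3\lambda_ia_i^2+\sum_{j=1}^3\mu_jw_j^2=0\Big\}\subset\PP^6,\qquad
Y=\Big\{\sum_{j=1}^3w_jy_j=0\Big\}\subset P\times\PP^2. \]
The curve $C=\{w=0\}$ is cut out transversally in the smooth fourfold $P$. It meets each divisor $a_i=0$ transversally and avoids their pairwise intersections. So $Y$ is a smooth fivefold on which $a_1a_2a_3=0$ has simple normal crossings, and $-K_Y=\cO(2,2)$. Let $G$ act trivially on $w$ and $y$. The element negating $a_i,a_j$ has fixed locus $\{a_i=a_j=0\}$ in $Y$, because its fixed line in $\PP^6$ misses $P$.

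Let $Q$ be a smooth quadric fourfold with trivial $G$-action, and set
\[ M=T\times Y\times Q^{k-2},\qquad L=\cO_T(\xi)\boxtimes\cO_Y(1,1)\boxtimes\cO_Q(2)^{\boxtimes(k-2)}. \]
Then $\dim M=4k$, the bundle $L$ is nef and big, and $L^2\cong K_M^{-1}$. Let $c$ be a general section of $\cO_{\PP^2}(3)\boxtimes\cO_Q(6)^{\boxtimes(k-2)}$. Define $\widetilde X$ in the total space of $L$ by
\begin{equation}\label{cover} z^3=s_1u_0p_0p_1\cdot a_1a_2a_3\cdot c. \end{equation}
The right side transforms by a character of $G$, and we let $G$ act on $z$ by the same character. The variety $\widetilde X$ is normal. Its canonical sheaf is trivialized by $\Omega=\Omega_M/z^2$, where $\Omega_M$ trivializes $K_M\otimes L^2$. This form is invariant, since $G$ acts on $M$ by even sign changes preserving the equations. As $G$ acts freely in codimension one, $\Omega$ also trivializes the canonical sheaf of $\overline X=\widetilde X/G$.

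\subsection{The crepant resolution}
The quotient $M/G$ has terminal singularities of transverse type $\C^4/\pm1$. The triple cover dilates the corresponding empty lattice tetrahedron, and dilations of such tetrahedra can have unimodular triangulations \cite{sz}. We give the subdivision explicitly.

\begin{proposition}\label{crepant}
There is a projective crepant resolution $X\to\overline X$.
\end{proposition}
\begin{proof}
The ten divisors of $M$ defined by $s_0,s_1,u_0,u_1,p_0,p_1,a_1,a_2,a_3,c$ are $G$-invariant and have simple normal crossings. Near a point $x$, let $x_1,\dots,x_m$ be equations of those which pass through $x$. Let $I\subset\{1,\dots,m\}$ index the ones which appear in \eqref{cover}. Each $g\neq1$ in the stabilizer $G_x$ negates exactly four of the $x_i$, and fixes the remaining local coordinates. By \eqref{fix}, either three or four of the negated $x_i$ have $i\in I$. We call this number the \emph{type} of $g$ at $x$. The element $t$ always has type 3.

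Let $n_g=\frac12\sum e_i\in\R^m$, the sum being over the negated coordinates, and put
\[ \hgt(n)=\frac13\sum_{i\in I}n_i+\sum_{i\notin I}n_i,\qquad
N=\Big\{n\in\Z^m+\sum_{g\in G_x}\Z n_g:\ \hgt(n)\in\Z\Big\}. \]
Locally $\overline X$ is obtained from $M/G$ by adjoining the invariant function $z\prod_{i\notin I}x_i$, which has order $\hgt(n)$ along $n$, and normalizing. So up to a smooth factor, $\overline X$ is locally the toric variety of the cone $\R_{\geq0}^m$ with lattice $N$. This makes $\overline X$ a toroidal embedding without self-intersection. The form $\Omega$ has order $\hgt(n)-1$ along the divisor of a primitive vector $n$. By Theorem \ref{kkms}, it suffices to make the complex of lattice simplices
\[ \Pi=\{n\in\R^m_{\geq0}:\hgt(n)=1\} \]
unimodular by star subdivisions at lattice points. A face of $\Pi$ has the same form, for the subgroup of those $g$ with $n_g$ in its span.

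We use the following observation repeatedly. Suppose that a lattice point $q$ of a lattice simplex has lattice distance at most one from every facet. Then subdividing at $q$ produces pyramids of height one over the facets not containing $q$. The lattice points of such a pyramid are its apex and those of its base. So later subdivisions act through the base, and the pyramid becomes unimodular when the base does. We may therefore replace each such pyramid by its base, and speak only of the simplices which \emph{remain}. In each step below, the points are taken in any fixed order over the whole complex.

\emph{Step 1.} Subdivide at the points $n_g$ with $g$ of type 3. They have $\hgt=1$. Their coordinates are $0$ or $\frac12$, and each $2n_i$ is integral on $N$, so the observation applies. The faces which remain have a group that is trivial or generated by one element of type 4. On such a face, $n_i$ is integral for $i\notin I$, so the face is a pyramid of height one with apex $e_i$. Hence we may assume that all its coordinates lie in $I$.

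\emph{Step 2.} Subdivide at the points $n_g+e_j$, where $g$ has type 4 and does not negate $x_j$, and $j\in I$. On the remaining faces $n_j$ is integral, so the observation applies again. There remain standard simplices $\{\sum n_i=3\}$ with integer coordinates, and tetrahedra
\[ \{n_1+n_2+n_3+n_4=3\}\quad\text{with lattice points in }\Z^4+\Z(\tfrac12,\tfrac12,\tfrac12,\tfrac12). \]

\emph{Step 3.} Number the coordinates of each such tetrahedron arbitrarily, and subdivide at its interior point $q=n_g+e_1$. This point has distance one from the facets $n_2=0$, $n_3=0$ and $n_4=0$, which are standard. Besides standard simplices, there remains $\Pi'=\mathrm{conv}(q,3e_2,3e_3,3e_4)$.

\emph{Step 4.} Subdivide at the points $e_i+e_j+e_l$ with $i,j,l\in I$ distinct. By the observation, the standard simplices are reduced to edges and vertices. The only such point in $\Pi'$ is $q'=e_2+e_3+e_4$. It cuts $\Pi'$ into three tetrahedra, all equivalent to $\Pi''=\mathrm{conv}(q,q',3e_2,3e_3)$.

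\emph{Step 5.} Subdivide at $n_g+e_i$ for $i=2,3,4$. The coordinates $(r_1,r_2,r_3)=(n_3+n_4,\,n_2+n_4,\,n_2+n_3)$ identify the affine lattice with $\Z^3$. In them $\Pi''$ has vertices $(1,1,1)$, $(2,2,2)$, $(0,3,3)$, $(3,0,3)$, and is the region where the four functions
\[ r_3-r_1,\qquad r_3-r_2,\qquad 6-r_1-r_2-r_3,\qquad 2r_1+2r_2-r_3-3 \]
are non-negative. The new points in $\Pi''$ are $(1,2,2)$ and $(2,1,2)$. At both, these functions take only the values 0 and 1. So only simplices of dimension at most two remain.

\emph{Step 6.} Subdivide at all other lattice points. A lattice simplex of dimension at most two, with no lattice points except its vertices, is unimodular.
\end{proof}

\begin{lemma}\label{hol}
The manifold $X$ is simply connected, and $\Hol(X)=SU(4k)$.
\end{lemma}
\begin{proof}
The map $\widetilde X\to\PP^6$ has four-dimensional image $P$. The reduced preimage of $\{a_1=a_2=0\}$ lies in the ramification locus. It is the product of $T\times Q^{k-2}$ with a $\PP^1$-bundle over a quartic del Pezzo surface, so it is simply connected. By Theorem \ref{pi1}(1), so is $\widetilde X$. The group $G$ fixes the points with $s_0=u_0=p_0=a_1=a_2=a_3=0$. Parts (2) and (3) of that theorem give $\pi_1(X)=\pi_1(\overline X)=1$.

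Toroidal singularities are rational, so
\[ H^i(X,\cO_X)=H^i(\widetilde X,\cO)^G\subset H^i(M,\cO\oplus L^{-1}\oplus L^{-2}). \]
This vanishes for $0<i<4k$ by Kawamata-Viehweg vanishing. By the decomposition theorem \cite{bea}, $X$ with a Ricci-flat K\"ahler metric is a product of manifolds with holonomy $SU(m)$ or $Sp(m)$. A proper factor or a symplectic factor would give a holomorphic form of intermediate degree.
\end{proof}

\subsection{A loop of odd square}
The fibre product $\mathcal T=T\times_{\PP^1}C'$ is a normal threefold with a diagonal $G$-action. A point $x=(s,u')\in C'$ determines two lines in the quadric over $s$,
\[ \ell_\pm(x)=\{u_0u_1'=u_1u_0',\ p_0=\pm p_1\}. \]
They sweep out Weil divisors $D_\pm\subset\mathcal T$. Put $\cU=\cO_{\mathcal T}(-D_+)$. On a smooth quadric, $\ell_+(x)$ and $\ell_+(\iota x)$ are coplanar, so they belong to opposite rulings.

\begin{lemma}\label{lin}
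There is a line bundle $\mathcal P$ on $C\times C'$ such that the sheaf $\cU\otimes\mathcal P$ on $\mathcal T\times C$ has a $G$-linearization, and $c_1(\mathcal P)$ has the same component in $H^1(C)\otimes H^1(C')$ as the graph of $\phi$.
\end{lemma}
\begin{proof}
The element $t$ preserves $D_+$, while $vD_+$ is swept out by the lines $\ell_-(\iota x)$. The divisors of $p_0+p_1$ and of $u_0u_1'-u_1u_0'$ are $D_-+vD_+$ and $D_-+D_+$. Their classes differ by $\nu$. Hence
\[ t^*\cU\cong\cU,\qquad v^*\cU\cong\cU\otimes\nu. \]
Let $\mathcal P_0$ be the pull-back by $\phi\times1$ of the Poincar\'e bundle $\cO(\Delta-C'\times0-0\times C')$ on $C'\times C'$. By \eqref{transl}, $v^*\mathcal P_0\cong\mathcal P_0\otimes\nu$ and $t^*\mathcal P_0\cong\mathcal P_0\otimes\phi^*\nu$. The divisor $\phi^*([\tau]-[0])$ has sum $\omega_2=0$ in $C$, so $\phi^*\nu$ is trivial. Thus the isomorphism class of $\cU\otimes\mathcal P_0$ is $G$-invariant.

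This sheaf is simple, so the obstruction to linearizing it lies in $H^2(G,\C^*)=\Z_2$. A line bundle of degree two on $C$ is $G$-invariant with non-zero obstruction, since its theta group is non-abelian. Tensoring $\mathcal P_0$ with it if necessary gives $\mathcal P$.
\end{proof}

Define $\alpha_+\in H^1(C,\Z)$ and $\alpha_-\in H^1(C',\Z)$ by
\[ \alpha_+(2\omega_1)=1,\quad\alpha_+(\omega_2)=0,\qquad\alpha_-(\omega_1)=0,\quad\alpha_-(\omega_2)=1. \]
The class $\alpha=\alpha_++\alpha_-$ takes the values $0$ and $1$ on the vectors \eqref{transl}. So it is an integral class on the abelian surface $A=(C\times C')/G$. Let $S\subset\mathrm{Pic}^0(A)$ be a smooth ample curve. By the Lefschetz theorem, some loop $\gamma$ in $S$ represents $\alpha\in H^1(A,\Z)=H_1(\mathrm{Pic}^0(A),\Z)$.

Tensor $\cU\otimes\mathcal P$ with the Poincar\'e bundle of $A\times S$, and push forward to $T\times C\times S$. Next choose a plane in each copy of $Q$. Together with $C\times\PP^2\subset Y$, these give a submanifold
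\[ Z=C\times(\PP^2)^{k-1}\subset Y\times Q^{k-2}. \]
Pull our sheaf back to $T\times Z\times S$, and extend it by zero to $M\times S$. It is $G$-equivariant, and $G$ acts freely on its support. It therefore descends to a perfect complex $\cF$ on $(M/G)\times S$, supported over the smooth locus of $M/G$. Let $\rho:X\to M/G$ be the natural map.

\begin{proposition}\label{odd}
For the family $L\rho^*\cF$ on $X$, the number $\chi(\beta_\gamma,\beta_\gamma)$ is odd.
\end{proposition}
\begin{proof}
Where $G$ acts freely, $L$ descends to $M/G$, the canonical bundle is $L^{-2}$, and $R\rho_*\cO_X=\cO\oplus L^{-1}\oplus L^{-2}$. By the projection formula,
\[ \chi(\beta_\gamma,\beta_\gamma)=d_0+d_1+d_2,\qquad
d_i=\deg\,(\gamma\times\gamma)^*\det R\pi_*\RHom(\cF_1,\cF_2\otimes L^{-i}). \]
Serre duality gives $d_2=\pm d_0$. So it is enough to prove $d_1=\pm1$. By Riemann-Roch, $4d_1$ is the corresponding degree on $M$. We compute it one factor at a time.

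Let $\mathcal N$ be the normal bundle of $Z$. The factor $Y\times Q^{k-2}$ contributes the push-forward $\Xi\in K(C)$ of $\sum(-1)^i\Lambda^i\mathcal N$, twisted by a line bundle. On a fibre $(\PP^2)^{k-1}$ of $Z\to C$, the bundle $\mathcal N$ is the external sum of $\Omega^1_{\PP^2}(1)$ and $k-2$ copies of $\Omega^1_{\PP^2}(2)$. Each summand has $c_2=1$, so $\Xi$ has rank one.

Regard $\cU$ as a sheaf on $T\times C'$. The factor $T$ contributes the complex
\[ \mathcal K=R\mathrm{pr}_*\RHom(\cU_1,\cU_2(-\xi))\quad\text{on }C'\times C'. \]
It is supported on the diagonal and the graph $\Gamma$ of $\iota$. Over a general point of either curve, the supports of $\cU_1$ and $\cU_2$ are transverse divisors. There $\RHom(\cU_1,\cU_2(-\xi))$ is a line bundle on their intersection, placed in degree one. On the quadric fibre this line bundle is $\cO(-1,-1)$ over the diagonal and $\cO(0,-2)$ over $\Gamma$. Their Euler characteristics are $0$ and $-1$. Hence
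\[ \ch(\mathcal K)=[\Gamma]+m[\mathrm{pt}]\quad\text{for some }m. \]

Let $\eta=c_1(\mathcal P)$. Use subscripts $1,2$ for the two pull-backs from $C\times C'$ to $C\times C'\times C'$. The curves $C$ and $C'$ have trivial Todd classes, so Riemann-Roch gives
\[ 4d_1=\pm\int_{C\times C'\times C'}\alpha_1\,\alpha_2\,e^{\eta_2-\eta_1}\ch(\Xi)\ch(\mathcal K). \]
The term $m[\mathrm{pt}]$ contributes nothing, because $\alpha_+^2=0$. The involution $\iota$ acts by $-1$ on $H^1(C')$. So on $C\times\Gamma$ we have
\[ \alpha_1\alpha_2=(\alpha_++\alpha_-)(\alpha_+-\alpha_-)=-2\alpha_+\alpha_-,\qquad \eta_2-\eta_1=-2\eta', \]
where $\eta'$ is the component of $\eta$ in $H^1(C)\otimes H^1(C')$. The degree of $\Xi$ drops out, since $\alpha_+\cdot H^2(C)=0$. By Lemma \ref{lin},
\[ d_1=\pm\int_{C\times C'}\alpha_+\alpha_-\eta'=\pm\int_C\alpha_+\cup\phi^*\alpha_-=\pm1.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
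Take $X$ as in Proposition \ref{crepant} and Lemma \ref{hol}. The Grothendieck group of coherent sheaves on the smooth variety $X\times S$ is generated by the classes $[\cO_W]$ of integral subvarieties. The class $\beta_\gamma$ is additive in the family, and its square is additive modulo 2. By Proposition \ref{odd}, $\chi(\beta_\gamma,\beta_\gamma)$ is therefore odd for one of the families $\cO_W$.

This $W$ is not $X\times S$, and it does not lie in a fibre over $S$, since in both cases $\beta_\gamma=0$. So $W$ is flat over the smooth curve $S$, and its ideal sheaf is a flat family of torsion-free sheaves of rank one. Such sheaves are stable, and those with a fixed Hilbert polynomial have a projective moduli space \cite{hl}. Passing from $\cO_W$ to its ideal sheaf only changes the sign of $\beta_\gamma$. By Theorem \ref{cy}, this moduli space is not orientable.
\end{proof}

\section{Appendix}

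\subsection{Riemann-Roch over a singular base}
\begin{lemma}\label{rr}
Let $X$ be a projective manifold, $S$ a separated scheme of finite type, and $\mathcal G$ a bounded complex of vector bundles on $X\times S$. Then $c_1(\det R\pi_*\mathcal G)\in H^2(S,\Q)$ is the degree two part of $\pi_*(\ch(\mathcal G)\Td(X))$.
\end{lemma}
\begin{proof}
Both sides are additive, so let $\mathcal G$ be a vector bundle. It is a subbundle of a sum of copies of $\mathcal G\otimes\cO_X(m)$ with $m\gg0$. Iterating $\dim X$ times gives a finite right resolution by bundles with no higher cohomology on the fibres. For such a bundle, the direct image is the index bundle of the fibrewise Dolbeault operator, and the family index theorem \cite{as} applies.
\end{proof}

\subsection{Some facts on toroidal embeddings}
\begin{theorem}[{\cite[Chapters I and II]{kkms}}]\label{kkms}
A toroidal embedding without self-intersection has rational singularities, and determines a complex of cones with lattices. A sequence of star subdivisions of this complex at lattice vectors determines a projective birational morphism onto it, which is locally the corresponding toric morphism. The source is smooth if all cones of the subdivision are unimodular.
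\end{theorem}

\subsection{Some facts on fundamental groups}
\begin{theorem}\label{pi1}
Let $W$ be a normal irreducible complex projective variety.\\
(1) {\rm(\cite[\S2]{fl})} Let $h:W\to\PP^N$ be a morphism, and $H$ a linear subspace of codimension less than $\dim h(W)$. Then $h^{-1}(H)$ is connected, and $\pi_1(h^{-1}(H))\to\pi_1(W)$ is surjective.\\
(2) {\rm(\cite{arm})} If $W$ is simply connected and a finite group acts on it with a fixed point, then the quotient is simply connected.\\
(3) {\rm(\cite{tak})} If $W$ has log terminal singularities, then any resolution of $W$ has the same fundamental group as $W$.
\end{theorem}

\end{document}
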